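\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\avg}{\mathsf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{Sharp conditioning of random subdictionaries of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many columns can be drawn at random from a deterministic $m\times N$ dictionary before they cease to be nearly orthonormal. We prove that coherence $O(1/\log k)$ and squared norm $O(N/k)$, with small explicit constants, imply the statistical restricted isometry property (StRIP) of order $k$. Incoherent tight frames therefore need only $m=O(k)$ rows, whereas the earlier coherence criteria lose a logarithmic factor. Both the number of rows and the coherence condition have optimal order. For tight frames with coherence $o(1/\log k)$ we also find the exact constants: the extreme eigenvalues of a random Gram submatrix converge to the edges of the MANOVA law. This applies to all equiangular tight frames and to chirp, Delsarte--Goethals and random harmonic frames.
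\end{abstract}

\section{Introduction}

\subsection{RIP matrices and coherence}
Let $\Phi$ be a real or complex $m\times N$ matrix with unit-norm columns $\phi_1,\dots,\phi_N$. For $I\subset[N]=\{1,\dots,N\}$, the columns indexed by $I$ form the subdictionary $\Phi_I$. Many guarantees for sparse recovery are expressed through the restricted isometry (RIP) constants \cite{can08}
\[
\delta_s=\max_{|S|\le s}\|\Phi_S^*\Phi_S-\Id\|,
\]
where $\|\cdot\|$ is the spectral norm. These constants are hard to compute, so for deterministic matrices one works instead with $\|\Phi\|$, the mutual coherence $\mu$, and the mean square coherence $\bar\mu^2$ of \cite{bmw}:
\[
\mu=\max_{i\ne j}|\ip{\phi_i}{\phi_j}|,\qquad
\bar\mu^2=\max_j\frac1{N-1}\sum_{i\ne j}|\ip{\phi_i}{\phi_j}|^2 .
\]
We always have $\|\Phi\|^2\ge N/m$, with equality exactly when $\Phi$ is a \emph{tight frame}, that is, $\Phi\Phi^*=(N/m)\Id$. Gershgorin's theorem gives $\delta_{s+1}\le s\mu$. Because of the Welch bound
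\begin{equation}\label{eq:welch}
\mu^2\ge\bar\mu^2\ge\frac1{N(N-1)}\sum_{i\ne j}|\ip{\phi_i}{\phi_j}|^2\ge\frac{N-m}{m(N-1)},
\end{equation}
this estimate certifies the RIP only up to order $O(\sqrt m)$ when $N\ge2m$.

\subsection{Statistical RIP}
Much larger orders become accessible if a small fraction of the subsets may be discarded.

\begin{definition}
The matrix $\Phi$ is $(k,\delta,\epsilon)$-StRIP if a uniformly random $k$-subset $I\subset[N]$ satisfies
\[
P(\|\Phi_I^*\Phi_I-\Id\|\ge\delta)<\epsilon .
\]
\end{definition}

Sufficient conditions for this property were found by Tropp \cite{tro08,tro08b}, by Chr\'etien and Darses \cite{cd12}, and by Barg, Mazumdar and Wang \cite{bmw}. For $N\ge2m$, each of them requires at least $\Omega(k\log k)$ rows.

Our main result, Theorem \ref{thm:main}, removes the logarithm. It shows that the ordinary RIP of order about $\log k$, together with $\|\Phi\|^2=O(N/k)$, already implies the StRIP of order $k$. Compared with the main theorem of \cite{bmw}, the admissible coherence grows from below $k^{-1/4}$ to the order $1/\log k$, and no assumption on $\bar\mu^2$ is needed. Theorem \ref{thm:edge} shows that our bounds are asymptotically exact for incoherent tight frames. In the Appendix we drop all assumptions on the dictionary and determine the high moments of $\|\Phi_I^*\Phi_I-\Id\|$ up to an absolute constant.

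\section{Main result and discussion}

\subsection{Main result}
Let $1\le k<N$ and fix any number $\rho\ge\|\Phi\|^2$. Put
\[
p=\frac kN,\qquad \theta=\frac{k\rho}N .
\]
For tight frames we always take $\rho=N/m$, so that $\theta=k/m$. Define
\begin{equation}\label{eq:edges}
\lambda_-=\begin{cases}(\sqrt{1-p}-\sqrt{\theta-p})^2,&\theta\le1,\\ 0,&\text{otherwise,}\end{cases}
\qquad
\lambda_+=\begin{cases}(\sqrt{1-p}+\sqrt{\theta-p})^2,&p+1/\rho\le1,\\ \rho,&\text{otherwise.}\end{cases}
\end{equation}
These are the extreme points of the support of Wachter's MANOVA law, scaled for unit-norm columns. For $\theta\le1$ and $p\to0$ they tend to the Marchenko--Pastur edges $(1\pm\sqrt\theta)^2$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be an $m\times N$ matrix with unit-norm columns, and let $I$ be a uniformly random $k$-subset of $[N]$. Let $0<\epsilon<1$ and $L=\log(8k/\epsilon)$. Let $q\ge1$ be an integer and let $\eta\ge\delta_{q+1}$; for instance, $\eta=q\mu$.

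(a) With probability greater than $1-\epsilon$,
\begin{equation}\label{eq:main}
\|\Phi_I^*\Phi_I-\Id\|\le\cosh\Big(\frac L{2q}\Big)\,(\eta+2\sigma+\theta),
\qquad\text{where }\ \sigma=\sqrt{\min\{\theta(1+\eta),\,(q+1)k\bar\mu^2\}} .
\end{equation}

(b) Suppose that $q\ge L$ and $\eta\le1$. With probability greater than $1-\epsilon$, all eigenvalues of $\Phi_I^*\Phi_I$ lie in
\[
[\lambda_--\xi\lambda_+,\ \lambda_++\xi\lambda_+],\qquad \xi=6\eta'+\frac{L^2}{2q^2},
\]
where $\eta'=\eta$ if $\rho\ge2$, and $\eta'=\sqrt\eta$ otherwise.
\end{theorem}

For example, if $\rho\ge2$ and $0<\mu L\le1/3$, the choice $q=\lceil L(\mu L)^{-1/3}\rceil$ gives $\xi\le13(\mu L)^{2/3}$. Part (a) yields the following criterion.

\begin{corollary}\label{cor:strip}
Let $0<\delta\le1$. The matrix $\Phi$ is $(k,\delta,\epsilon)$-StRIP if
\begin{equation}\label{eq:crit}
\mu\le\frac{\delta}{6\log(8k/\epsilon)}\qquad\text{and}\qquad\frac kN\|\Phi\|^2\le\frac{\delta^2}{16}.
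\end{equation}
For a tight frame the second condition reads $m\ge16k/\delta^2$. It may be replaced with the pair of conditions $\frac kN\|\Phi\|^2\le\delta/4$ and $k\bar\mu^2\le\delta^2/(64L)$.
\end{corollary}

The next two statements show that little room for improvement remains.

\begin{theorem}\label{thm:edge}
Consider a sequence of unit-norm tight frames and integers $k\to\infty$ such that $k/N\to p_0\in[0,1)$ and $k/m\to\theta_0\in(p_0,\infty)$. Suppose that $\mu\log k\to0$ or, more generally, that $\delta_{q+1}\to0$ for some integers $q$ with $q/\log k\to\infty$. Then, in probability,
\[
\lambda_{\min}(\Phi_I^*\Phi_I)-\lambda_-\to0,\qquad \lambda_{\max}(\Phi_I^*\Phi_I)-\lambda_+\to0 .
\]
\end{theorem}

\begin{proposition}\label{prop:opt}
(i) Every $(k,\delta,\epsilon)$-StRIP matrix with unit-norm columns satisfies
\[
\delta^2+k\epsilon\ge(k-1)\frac{N-m}{m(N-1)} .
\]
(ii) Let $p_0\in(0,1)$, $t\in(0,1]$ and $c>t\log(1/p_0)$. There is a sequence of unit-norm tight frames with $N/m\to2$, $k\to\infty$, $k/N\to p_0$ and $\mu\log k\to c$ for which $P(\lambda_{\min}(\Phi_I^*\Phi_I)\le1-t)\to1$.
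\end{proposition}

By (i), $m=\Omega(k/\delta^2)$ rows are necessary when $N\ge2m$, $k\ge2$ and $\epsilon\le\delta^2/k$. By (ii) with $t=1$, however small the constant ratio $k/m$ is, coherence $C/\log k$ with a large enough $C$ allows almost all subdictionaries to be singular. Finally, (ii) with $t=3\sqrt{p_0}$ and small $p_0$ shows that Theorem \ref{thm:edge} becomes false if $\mu\log k\to0$ is weakened to $\mu\log k\to c$, for any $c>0$.

\subsection{Comparison to earlier work}
Fix $\delta$, and let $\epsilon$ be polynomially small in $k$. Table \ref{tab:comp} lists the sufficient conditions up to constant factors.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|ccc|c|}
\hline
 & $\mu$ & $k\bar\mu^2$ & $\frac kN\|\Phi\|^2$ & Rows needed if $N\ge2m$\\
\hline
Tropp \cite{tro08} & $(k\log k)^{-1/2}$ & -- & $1$ & $k\log k$\\
Tropp \cite{tro08b}, Chr\'etien--Darses \cite{cd12} & $1/\log N$ & -- & $1/\log N$ & $k\log N$\\
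Barg--Mazumdar--Wang \cite{bmw} & $k^{-1/4}/\log k$ & $1/\log k$ & $1$ & $k\log k$\\
Corollary \ref{cor:strip} & $1/\log k$ & -- & $1$ & $k$\\
\hline
\end{tabular}
\caption{Upper bounds on the parameters that guarantee the StRIP.}\label{tab:comp}
\end{table}

The third row requires a comment, because the estimate $m=O(k)$ is announced in \cite{bmw}. The main theorem of that paper assumes that $\epsilon<1/k$ and $k\bar\mu^2=O(1/\log(1/\epsilon))$. By \eqref{eq:welch}, these assumptions force $m=\Omega(k\log k)$ for $N\ge2m$. Corollary \ref{cor:strip} gives the linear estimate. The results of \cite{tro08b,cd12} were later extended to nonuniform sampling \cite{rs21} and to sampling that rejects coherent pairs \cite{sch26}. The admissible size there is still of order $m/\log N$.

Bounds without the logarithm were known in two other settings. The random paving theorem of Bourgain and Tzafriri \cite{bt91,tropave} gives one when $\|\Phi\|=O(1)$, so that $N=O(m)$, and $\mu\le(\log N)^{-1-\gamma}$; we sharpen it in Section \ref{sec:paving}. Chafa\"\i\ and Tikhomirov \cite{ct18} obtain the Marchenko--Pastur edges for independent isotropic vectors, assuming tail bounds for all their projections instead of a coherence bound.

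The MANOVA law for random subframes was conjectured by Haikin, Zamir and Gavish \cite{hzg17}. Convergence of the empirical spectral distribution was proved by Farrell \cite{far11} for random Fourier frames, by Magsino, Mixon and Parshall \cite{mmp21} for Paley-type equiangular frames, and by Kunisky \cite{kun23} for tight frames with $N=O(m)$ and $\mu\le N^{-1/2+o(1)}$. Marchenko--Pastur laws for codes and for mutually unbiased bases appear in \cite{xx13,cx19}. Results of this type do not exclude outlying eigenvalues, and the limits of the largest and smallest eigenvalues are posed as Open Problems 2 and 5 in \cite{kun23}. Theorem \ref{thm:edge} determines these limits for incoherent tight frames. We are not aware of an earlier solution.

Our proof regards a random matrix as a multiplication operator on polynomials of low degree in the underlying random variables. This point of view is developed for matrix concentration by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{fock26}, and Heidary \cite{hei26} uses it for sparse subspace embeddings. The use of Chebyshev polynomials to locate a spectral edge is also standard. The step specific to our problem is Lemma \ref{lem:split}: a low-degree random vector supported on the random set makes a known angle with a random vector all of whose Fourier coefficients are sparse.

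\subsection{Example: Delsarte--Goethals codes}\label{sec:dg}
Take a Delsarte--Goethals code \cite[Ch.~15]{ms}, keep one word from each complementary pair, and map the bits to $\pm1/\sqrt m$. The resulting matrix has parameters
\[
m=2^{2s+2},\qquad N=2^{-r-1}m^{r+2},\qquad \mu=2^{r-s-1},\qquad 0\le r\le s-1 .
\]
The code is a union of cosets of the first-order Reed--Muller code. Hence $\Phi$ is a union of orthonormal bases, and in particular a tight frame.

When $r$ is proportional to $s$, the conditions of \cite{tro08b,cd12} allow $k=O(m/\log^2m)$. The theorem of \cite{bmw} allows $k=O(m/\log m)$, but only for $r$ up to about $s/2$. Theorem \ref{thm:edge} applies as soon as $s-r-\log_2s\to\infty$, which covers almost the whole family. It shows that
\[
\|\Phi_I^*\Phi_I-\Id\|\to2\sqrt{\theta_0}+\theta_0\quad\text{in probability when } k/m\to\theta_0>0 .
\]
The StRIP thus has a sharp threshold. It holds with $\epsilon\to0$ if $\theta_0<(\sqrt{1+\delta}-1)^2$, and it fails for every fixed $\epsilon<1$ if $\theta_0>(\sqrt{1+\delta}-1)^2$.

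\section{Proof of the main result}

\subsection{Notation}
Let $H=\Phi^*\Phi-\Id$. For an $N\times N$ matrix $A$, we write $A[S,T]$ for the submatrix with rows in $S$ and columns in $T$, and $A[S]=A[S,S]$. An empty matrix has norm $0$.

Let $\zeta_1,\dots,\zeta_N$ be independent $0$-$1$ variables with mean $p=k/N$. Put $J=\{i:\zeta_i=1\}$ and $D=\operatorname{diag}(\zeta_1,\dots,\zeta_N)$. Let $\cH$ be the space of $\mathbb C^N$-valued functions of $\zeta$, with the Hilbert norm $\|f\|^2=\avg\|f(\zeta)\|_2^2$. Matrices act on such functions pointwise. Define
\[
\chi_S=\prod_{i\in S}\frac{\zeta_i-p}{\sqrt{p(1-p)}},\qquad S\subset[N].
\]
The functions $\chi_Se_i$ form an orthonormal basis of $\cH$, and we write $f=\sum_S\chi_S\hat f(S)$ with $\hat f(S)\in\mathbb C^N$. For a deterministic matrix $A$,
\begin{equation}\label{eq:parseval}
\ip f{Ag}=\sum_S\ip{\hat f(S)}{A\hat g(S)} .
\end{equation}
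The degree of $f$ is the largest $|S|$ with $\hat f(S)\ne0$; this is its degree as a multilinear polynomial in $\zeta$. Finally, let
\[
\cV=\{f\in\cH: Df=f\},\qquad \cV_s=\{f\in\cV:\deg f\le s\}.
\]
Thus $\cV$ consists of the random vectors supported on $J$.

\subsection{Low-degree vectors supported on a random set}
Decompose $\cH=\cX\oplus\cY$, where
\[
\cX=\operatorname{span}\{\chi_Se_i: i\notin S\},\qquad \cY=\operatorname{span}\{\chi_Se_i:i\in S\}.
\]
Let $U:\cX\to\cY$ be the unitary map $\chi_Se_i\mapsto\chi_{S\cup\{i\}}e_i$, and for $x\in\cX$ put $Wx=\sqrt p\,x+\sqrt{1-p}\,Ux$.

\begin{lemma}\label{lem:split}
The map $W$ is an isometry of $\cX$ onto $\cV$. Consequently, every unit vector $f\in\cV_s$ can be written as
\begin{equation}\label{eq:split}
f=\sqrt p\,x+\sqrt{1-p}\,y,
\end{equation}
where $x,y$ are orthogonal unit vectors of degree at most $s$, and for every $S$ the vector $\hat y(S)$ is supported on $S$ and $\hat x(S)$ is supported on $S^c$.
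\end{lemma}
\begin{IEEEproof}
Since $x\perp Ux$, the map $W$ is an isometry. The identity $\sqrt p+\sqrt{1-p}\,\chi_{\{i\}}=\zeta_i/\sqrt p$ gives $(Wx)_i=\zeta_ix_i/\sqrt p$, so $Wx\in\cV$.

Conversely, let $f\in\cV$, and let $x_i$ be the function $\sqrt p\,f_i$ with $\zeta_i$ set equal to $1$. Then $x_i$ does not depend on $\zeta_i$, so $x\in\cX$. Since $f_i$ vanishes when $\zeta_i=0$, we have $f=Wx$.

Now put $y=Ux$. The two terms in \eqref{eq:split} are the projections of $f$ on $\cX$ and $\cY$. These projections only delete terms of the expansion in the basis $\chi_Se_i$, so they do not increase the degree. The claims about supports restate the definitions of $\cX$ and $\cY$.
\end{IEEEproof}

\begin{corollary}\label{cor:form}
If $A$ is Hermitian and $f\in\cV_s$ is a unit vector, then
\[
|\ip f{Af}|\le p\|A\|+2\sqrt{p(1-p)}\max_{|S|\le s}\|A[S^c,S]\|+(1-p)\max_{|S|\le s}\|A[S]\| .
\]
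\end{corollary}
\begin{IEEEproof}
By \eqref{eq:split},
\[
\ip f{Af}=p\ip x{Ax}+2\sqrt{p(1-p)}\operatorname{Re}\ip x{Ay}+(1-p)\ip y{Ay}.
\]
We have $|\ip x{Ax}|\le\|A\|$. By \eqref{eq:parseval} and Lemma \ref{lem:split},
\[
|\ip x{Ay}|\le\sum_{|S|\le s}\|A[S^c,S]\|\,\|\hat x(S)\|_2\|\hat y(S)\|_2,\qquad
|\ip y{Ay}|\le\sum_{|S|\le s}\|A[S]\|\,\|\hat y(S)\|_2^2 .
\]
The claim follows from the Cauchy--Schwarz inequality and $\|x\|=\|y\|=1$.
\end{IEEEproof}

For Gram matrices, comparing angles gives a more precise estimate.

\begin{lemma}\label{lem:angle}
Let $\delta_s\le\eta\le1$, and let $\eta'$ be as in Theorem \ref{thm:main}. Every unit vector $f\in\cV_s$ satisfies
\[
\lambda_--6\eta'\lambda_+\le\|\Phi f\|^2\le\lambda_++6\eta'\lambda_+ .
\]
\end{lemma}
\begin{IEEEproof}
Take $y$ from \eqref{eq:split}, and define angles in $[0,\pi/2]$ by
\[
\sin^2\alpha=p,\qquad\sin^2\beta=\frac1\rho,\qquad\sin^2\beta'=\frac{\|\Phi y\|^2}\rho,\qquad\sin^2\psi=\frac{\|\Phi f\|^2}\rho .
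\]
Let $\Psi=(\Id-\Phi^*\Phi/\rho)^{1/2}$. Then $\|\Psi f\|=\cos\psi$ and $\|\Psi y\|=\cos\beta'$, so
\[
\cos\alpha=\ip fy=\rho^{-1}\ip{\Phi f}{\Phi y}+\ip{\Psi f}{\Psi y}\le\sin\psi\sin\beta'+\cos\psi\cos\beta'=\cos(\psi-\beta').
\]
Hence $|\psi-\beta'|\le\alpha$.

Next we bound $d=|\beta'-\beta|$. Every $\hat y(S)$ is $s$-sparse, so \eqref{eq:parseval} gives $|\|\Phi y\|^2-1|\le\eta$. Equivalently,
\[
\rho\sin d\,\sin(\beta+\beta')=\rho\,|\sin^2\beta'-\sin^2\beta|\le\eta .
\]
We always have $\sin(\beta+\beta')\ge\sin d$. If $\rho\ge2$, we also have $\sin(\beta+\beta')\ge\min(\sin\beta,\cos\beta)=\rho^{-1/2}$. In either case $\sqrt\rho\sin d\le\eta'$, and therefore $\sqrt\rho\,d\le\pi\eta'/2$.

Let $g(u)=\sqrt\rho\sin u$ on $[0,\pi/2]$, extended by $0$ to the left and by $\sqrt\rho$ to the right. This function is nondecreasing and $\sqrt\rho$-Lipschitz. The addition formulas and \eqref{eq:edges} give $g(\beta\pm\alpha)=\sqrt{\lambda_\pm}$. Since $\|\Phi f\|=g(\psi)$ and $|\psi-\beta|\le\alpha+d$, we obtain
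\[
\sqrt{\lambda_-}-\pi\eta'/2\le\|\Phi f\|\le\sqrt{\lambda_+}+\pi\eta'/2 .
\]
Note that $\lambda_-\le g(\beta)^2=1\le\lambda_+$ and $\eta'\le1$. It follows that $\lambda_--\pi\eta'\le\|\Phi f\|^2\le\lambda_++(\pi+\pi^2/4)\eta'\lambda_+$, which implies the claim.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}
The next lemma turns a bound for the quadratic form on $\cV_{q+1}$ into a bound for a random submatrix.

\begin{lemma}\label{lem:transfer}
Let $A$ be a Hermitian $N\times N$ matrix such that $|\ip f{Af}|\le w$ for every unit vector $f\in\cV_{q+1}$. Then a uniformly random $k$-subset $I$ satisfies, for every $\tau>0$,
\[
\avg\|A[I]\|^{2q}\le2kw^{2q}\qquad\text{and}\qquad P(\|A[I]\|>w\cosh\tau)<8ke^{-2q\tau}.
\]
\end{lemma}
\begin{IEEEproof}
Let $M$ be the operator of multiplication by $DAD$ on $\cH$. For $f\in\cV$ we have $Mf=DAf$, so $M\cV_j\subset\cV_{j+1}$. Let $K$ be the orthogonal compression of $M$ to $\cV_{q+1}$. It is self-adjoint and $\ip f{Kf}=\ip f{Af}$, whence $\|K\|\le w$.

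The vectors $g_i=\zeta_ie_i$ belong to $\cV_1$ and have $\|g_i\|^2=p$. For $j\le q$ the vector $M^jg_i$ lies in $\cV_{q+1}$, so by induction $M^jg_i=K^jg_i$. Thus every real polynomial $Q$ of degree at most $q$ satisfies
\begin{equation}\label{eq:trace}
\avg\tr Q(A[J])^2=\sum_{i=1}^N\|Q(M)g_i\|^2=\sum_{i=1}^N\|Q(K)g_i\|^2\le k\max_{|u|\le w}Q(u)^2 .
\end{equation}
The choice $Q(u)=u^q$ gives $\avg\|A[J]\|^{2q}\le kw^{2q}$. In particular, $A[J]=0$ if $w=0$. If $w>0$, take $Q(u)=T_q(u/w)$, where $T_q$ is the Chebyshev polynomial. Then $|Q|\le1$ on $[-w,w]$, and $|Q(u)|>\cosh q\tau$ for $|u|>w\cosh\tau$. Markov's inequality and \eqref{eq:trace} give
\[
P(\|A[J]\|>w\cosh\tau)\le k/\cosh^2(q\tau)<4ke^{-2q\tau}.
\]

We pass from $J$ to $I$ by a standard argument (see, e.g., \cite{tropave}). A binomial variable with integer mean $k$ has median $k$ \cite{js68}, so $P(|J|\ge k)\ge1/2$. If $\varphi$ is a nonnegative set function that is nondecreasing under inclusion, then $\avg(\varphi(J)\mid|J|=j)\ge\avg\varphi(I)$ for all $j\ge k$. Hence $\avg\varphi(I)\le2\avg\varphi(J)$. Since $\|A[S]\|$ is nondecreasing in $S$, both claims follow.
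\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Put $\tau=L/(2q)$, so that $8ke^{-2q\tau}=\epsilon$.

(a) We have $p\|H\|\le p\max(1,\rho-1)\le\theta$. Let $|S|\le q+1$. Then $\|H[S]\|\le\eta$ and
\[
\|H[S^c,S]\|^2=\|\Phi_{S^c}^*\Phi_S\|^2\le\rho(1+\eta).
\]
Bounding the spectral norm by the Frobenius norm, we also get $\|H[S^c,S]\|^2\le(q+1)N\bar\mu^2$. Therefore $\sqrt p\,\|H[S^c,S]\|\le\sigma$. By Corollary \ref{cor:form}, Lemma \ref{lem:transfer} applies to $H$ with $w=\theta+2\sigma+\eta$, and this proves \eqref{eq:main}.

(b) Write the interval $[\max(0,\lambda_--6\eta'\lambda_+),\,\lambda_++6\eta'\lambda_+]$ as $[z-w,z+w]$; then $w\le7\lambda_+/2$. By Lemma \ref{lem:angle}, the matrix $A=\Phi^*\Phi-z\,\Id$ satisfies the assumption of Lemma \ref{lem:transfer}. With probability greater than $1-\epsilon$, all eigenvalues of $\Phi_I^*\Phi_I$ are thus within distance $(\cosh\tau-1)w$ of this interval. Since $\tau\le1/2$, we have $\cosh\tau-1\le4\tau^2/7$, so this distance is at most $\lambda_+L^2/(2q^2)$.
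\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:strip}]
Take $\rho=\|\Phi\|^2$, $q=\lceil L\rceil$ and $\eta=q\mu$. As $L>2$, we have $q\le3L/2$ and $q+1\le2L$. Hence $\eta\le\delta/4$, and $\cosh(L/2q)<1.13$. Under \eqref{eq:crit} we have $2\sigma+\theta\le(\sqrt5/4+1/16)\delta$, and under the alternative conditions $2\sigma+\theta\le(\sqrt2/4+1/4)\delta$. Both bounds are below $0.63\delta$, so the right-hand side of \eqref{eq:main} is at most $1.13\cdot0.88\,\delta<\delta$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:edge}}
Theorem \ref{thm:main}(b) with $\epsilon=1/k$ confines the spectrum to $[\lambda_--o(1),\lambda_++o(1)]$ with probability tending to $1$. It remains to show that both ends are reached.

If $k>m$, then $\lambda_{\min}=0=\lambda_-$. If $k+m>N$, the row space of $\Phi$ contains a nonzero vector supported on $I$, so $\lambda_{\max}=\rho=\lambda_+$. In the remaining cases the edge in question is $\lambda_\pm=1+c\pm2a$, where
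\[
c=p(\rho-2)=\theta-2p,\qquad a=\sqrt{p(1-p)(\rho-1)}=\sqrt{(1-p)(\theta-p)} .
\]
These numbers have limits $c_0$ and $a_0>0$. Fix an open interval $\Delta$ that meets $[c_0-2a_0,c_0+2a_0]$. It suffices to prove that $H[I]$ has an eigenvalue in $\Delta$ with probability tending to $1$.

We first find the limit of the expected spectral measure of $H[J]$. Let $H_{\cX\cX},H_{\cX\cY},H_{\cY\cX},H_{\cY\cY}$ be the blocks of $H$ as an operator on $\cX\oplus\cY$. Define the following operators on $\cX$:
\[
B=pH_{\cX\cX},\qquad C=\sqrt{p(1-p)}\,H_{\cX\cY}U,\qquad R=U^*H_{\cY\cY}U,
\]
\[
Z=W^*HW=B+C+C^*+(1-p)R .
\]
In the grading of $\cH$ by $|S|$, the operators $B$ and $R$ preserve the degree, $C$ raises it by one, and $C^*$ lowers it by one. We have $\|B\|\le\theta$. On functions of degree at most $j$ we have $\|R\|\le\delta_{j+1}$, which tends to $0$ for every fixed $j$.

Since the frame is tight, $H^2=(\rho-2)H+(\rho-1)\Id$. The $\cY\cY$ and $\cX\cY$ blocks of this identity give
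\begin{equation}\label{eq:rel}
C^*C=a^2\,\Id+(1-p)cR-p(1-p)R^2,\qquad BC=cC-pCR .
\end{equation}
In particular, $C$, $C^*$ and $Z$ remain bounded on functions of any fixed degree.

Let $v\in\mathbb C^N$ be a unit eigenvector of $H$, regarded as a constant function in $\cX$. Then $C^*v=0$ and $Bv=bv$, where $b=-p$ or $b=\theta-p$. Put $x_j=(C/a)^jv$; this vector is orthogonal to $v$ for $j\ge1$. By \eqref{eq:rel}, for every fixed $j\ge1$,
\[
Zx_0=bx_0+ax_1+o(1),\qquad Zx_j=ax_{j-1}+cx_j+ax_{j+1}+o(1).
\]
The error terms have bounded degree, and their norms tend to $0$ uniformly in $v$. Iterating these relations, we obtain for every fixed $n$
\[
\ip v{Z^nv}\to\int u^n\,d\nu_{b_0}(u).
\]
Here $b_0=\lim b$, and $\nu_{b_0}$ is the spectral measure, at the first basis vector, of the semi-infinite tridiagonal matrix with diagonal $(b_0,c_0,c_0,\dots)$ and off-diagonal entries $a_0$. This matrix is a rank-one perturbation of a tridiagonal matrix with constant coefficients, so by Weyl's theorem its spectrum contains $[c_0-2a_0,c_0+2a_0]$. The first basis vector is cyclic because $a_0>0$. Hence the support of $\nu_{b_0}$ contains the same interval.

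By Lemma \ref{lem:split}, $D=WW^*$ and $\zeta_ie_i=\sqrt p\,We_i$. Therefore
\[
\frac1k\avg\tr H[J]^n=\frac1N\sum_{i=1}^N\ip{e_i}{Z^ne_i}=\frac1N\sum_v\ip v{Z^nv},
\]
where $v$ runs over an orthonormal eigenbasis of $H$. Thus the expected eigenvalue counting measure of $H[J]$, divided by $k$, converges in moments to a mixture $\nu$ of $\nu_{-p_0}$ and $\nu_{\theta_0-p_0}$. Since $\nu$ has compact support, the convergence also holds weakly. If $n_\Delta(S)$ denotes the number of eigenvalues of $H[S]$ in $\Delta$, we conclude that
\[
\liminf\avg\, n_\Delta(J)/k\ge\nu(\Delta)>0 .
\]

By Cauchy interlacing, adding one index to $S$ changes $n_\Delta(S)$ by at most $1$. The Efron--Stein inequality then gives $\operatorname{Var}n_\Delta(J)\le Np(1-p)\le k$. Couple $I$ and $J$ so that one contains the other. Then $\avg(n_\Delta(I)-n_\Delta(J))^2\le\avg(|J|-k)^2\le k$. Chebyshev's inequality now shows that $P(n_\Delta(I)=0)\to0$, which completes the proof. \hfill\IEEEQED

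\subsection{Proof of Proposition \ref{prop:opt}}
(i) By \eqref{eq:welch}, the Frobenius norm satisfies $\avg\|H[I]\|_F^2\ge k(k-1)\frac{N-m}{m(N-1)}$. On the other hand, $\|H[I]\|_F^2$ never exceeds $k^2$, and it is at most $k\delta^2$ outside an event of probability less than $\epsilon$. Comparing the two bounds proves the claim.

(ii) The construction is in the spirit of an example of Bourgain and Tzafriri for random paving \cite[Ex.~2.2]{bt91}. Let $d\to\infty$, $n=\lceil e^{cd}\rceil$ and $m=nd$. Let $\Phi_0$ be block diagonal with $n$ blocks, each formed by the $d+1$ unit vectors of a regular simplex in $\mathbb R^d$. Put $\Phi=[\Phi_0,\ F\Phi_0]$, where $F$ is the unitary $m\times m$ Fourier matrix. This is a tight frame with $N=2n(d+1)$.

Inner products within a simplex equal $-1/d$. The columns of $\Phi_0$ are $d$-sparse, so inner products between the two halves of $\Phi$ are at most $d/\sqrt m$ in modulus. Thus $\mu=1/d$ for large $d$, and $\mu\log k\to c$ for $k=\lfloor p_0N\rfloor$.

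In each simplex mark $j=\lceil td\rceil+1$ vectors. Their Gram matrix has the eigenvalue $1-(j-1)/d\le1-t$. Choose $p_1<p_0$ with $c>t\log(1/p_1)$, and select the columns independently with probability $p_1$. Since $np_1^j\to\infty$, with probability tending to $1$ the selected set contains all the marked vectors of some simplex and has at most $k$ elements. Completing it at random to a $k$-set and using interlacing proves the claim. \hfill\IEEEQED

\section{Examples and extensions}

\subsection{Examples of sampling matrices}
Table \ref{tab:ex} applies Theorem \ref{thm:edge} to several standard tight frames, whose definitions are collected in \cite{bmw}. In every case $\mu\log m\to0$. Hence, for fixed $\delta$, polynomially small $\epsilon$ and large $m$, Corollary \ref{cor:strip} gives the StRIP of every order $k\le\delta^2m/16$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
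\begin{tabular}{|l|ccc|}
\hline
Frame & Restrictions & $\mu$ & Extreme eigenvalues\\
\hline
Chirp & $m$ an odd prime, $N=m^2$ & $m^{-1/2}$ & $(1\pm\sqrt{\theta_0})^2$\\
Delsarte--Goethals & $s-r-\log_2s\to\infty$ & $2^{r-s-1}$ & $(1\pm\sqrt{\theta_0})^2$\\
Equiangular tight & -- & $\le m^{-1/2}$ & $(\sqrt{1-p_0}\pm\sqrt{\theta_0-p_0})^2$\\
Paley equiangular & $N=2m$ & $(N-1)^{-1/2}$ & $1\pm2\sqrt{p_0(1-p_0)}$\\
Random harmonic & $\log N\log^2m=o(m)$ & $O(\sqrt{(\log N)/m})$ & $(\sqrt{1-p_0}\pm\sqrt{\theta_0-p_0})^2$\\
\hline
\end{tabular}
\caption{Limits in probability when $k/N\to p_0$, $k/m\to\theta_0>p_0$ and $k\le\min(m,N-m)$. The coherence bound in the last row holds with probability tending to $1$.}\label{tab:ex}
\end{table}

For instance, the last row shows that a uniformly random $\lfloor\gamma N\rfloor\times\lfloor p_0N\rfloor$ submatrix of the unitary Fourier matrix, where $\gamma,p_0>0$ and $\gamma+p_0\le1$, has norm tending to $\sqrt{\gamma(1-p_0)}+\sqrt{p_0(1-\gamma)}$.

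These results concern conditioning only. The Basis Pursuit guarantee of \cite{bmw} also needs a statistical incoherence condition, whose logarithmic cost we do not reduce.

\subsection{Random paving}\label{sec:paving}
\begin{corollary}
Fix an integer $r\ge2$, and let $N\to\infty$ through multiples of $r$. Let $A$ be a Hermitian $N\times N$ matrix with zero diagonal, $\|A\|\le1$ and $\max|A_{ij}|=o(1/\log N)$. With probability tending to $1$, a uniformly random partition of $[N]$ into equal parts $I_1,\dots,I_r$ satisfies
\[
\max_j\|A[I_j]\|\le\frac{2\sqrt{r-1}}r+o(1).
\]
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:main}(b) to $\Phi=(\Id+A)^{1/2}$ with $\rho=2$, $p=1/r$ and $\epsilon=1/N$. Then $\lambda_\pm=1\pm2\sqrt{r-1}/r$, and $q$ can be chosen so that $\xi\to0$. Take a union bound over the $r$ parts.
\end{IEEEproof}

By Theorem \ref{thm:edge}, the bound is attained by normalized symmetric conference matrices. It shows that $\lceil4/\delta^2\rceil$ random parts suffice to reach norm $\delta$. For comparison, the version of the Bourgain--Tzafriri theorem in \cite{tropave}, which also covers non-Hermitian matrices, assumes entries at most $(\log N)^{-1-\gamma}$ and uses $(100/\delta)^{2+2/\gamma}$ parts.

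\appendix[A two-sided estimate for arbitrary dictionaries]
Theorem \ref{thm:main} involves all small sets of columns, including those that are unlikely to be selected. Here we show that only the small subsets of $I$ itself matter. For a Hermitian $N\times N$ matrix $A$, put
\[
\omega_n(I)=\max_{S\subset I,\ |S|\le n}\|A[I,S]\| .
\]
Splitting $S$ into $l$ parts shows that $\omega_{ln}\le\sqrt l\,\omega_n$. For a nonnegative random variable $X$, write $|X|_r=(\avg X^r)^{1/r}$.

\begin{theorem}\label{thm:two}
Let $2\le k\le N$, let $n\ge\log(2k)$ be an integer, and let $r=4n$. For a uniformly random $k$-subset $I$,
\[
\frac14\Big(\frac kN\|A\|+|\omega_n(I)|_r\Big)\le\big(\avg\|A[I]\|^r\big)^{1/r}\le C_0\Big(\frac kN\|A\|+|\omega_n(I)|_r\Big),
\]
where $C_0$ is an absolute constant.
\end{theorem}

With $A=H$ this applies to every dictionary. The moment bound of \cite{tro08b} involves the largest column norm of the submatrix multiplied by the square root of a logarithm, which corresponds to replacing $\omega_n$ with its upper bound $\sqrt n\,\omega_1$.

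\begin{IEEEproof}
\emph{Lower bound.} Clearly $\|A[I]\|\ge\omega_n(I)$. Let $I',I''$ be independent uniform subsets of size $\lfloor k/2\rfloor$, and let $p'=\lfloor k/2\rfloor/N\ge k/(3N)$. For any matrix $G$ with $N$ columns, Jensen's inequality gives $\avg\|G_{I'}\|^2\ge\|\avg\, G_{I'}G_{I'}^*\|=p'\|G\|^2$. Using this for the rows and then for the columns, we get $\avg\|A[I',I'']\|^2\ge p'^2\|A\|^2$. A random completion of $I'\cup I''$ to a $k$-set is uniform, so $(\avg\|A[I]\|^r)^{1/r}\ge k\|A\|/(3N)$. The two estimates together give the lower bound.

\emph{Upper bound.} If $k\le2n$, then $\|A[I]\|\le\sqrt2\,\omega_n(I)$, so assume that $k>2n$. Let $k_j=\min(2^jk,N)$, and let $\ell$ be the first index with $k_\ell=N$. Choose a uniformly random chain $I=I_0\subset I_1\subset\dots\subset I_\ell=[N]$ with $|I_j|=k_j$, and put
\[
h_j=(\avg\|A[I_j]\|^r)^{1/r},\qquad \Omega_j=|\omega_n(I_j)|_r,\qquad q_j=2n(j+1)^4 .
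\]
For $j<\ell$, condition on $I_{j+1}$ and regard $I_j$ as a random subset of it. By Corollary \ref{cor:form}, Lemma \ref{lem:transfer} applies to $A[I_{j+1}]$ with $q=q_j$ and
\[
w=\frac{k_j}{k_{j+1}}\|A[I_{j+1}]\|+2\omega_{q_j+1}(I_{j+1}).
\]
Since $2q_j\ge r$ and $\omega_{q_j+1}\le2(j+1)^2\omega_n$, the moment bound of that lemma and Minkowski's inequality give
\[
h_j\le\kappa_j\Big(\frac{k_j}{k_{j+1}}h_{j+1}+4(j+1)^2\Omega_{j+1}\Big),\qquad\kappa_j=(2k_j)^{1/(2q_j)} .
\]
From $2k_j\le(2k)^{j+1}$ we get $\log\kappa_j\le\frac14(j+1)^{-3}$, so $\prod_j\kappa_j<2$. Iterating the inequality, we obtain
\begin{equation}\label{eq:chain}
h_0\le\frac{2k}N\|A\|+8\sum_{j<\ell}2^{-j}(j+1)^2\Omega_{j+1}.
\end{equation}

It remains to compare $\Omega_j$ with $\Omega_0$. Condition on $I_j$, and choose $S\subset I_j$ with $|S|\le n$ and a unit vector $y$ such that $\|A[I_j,S]y\|_2=\omega_n(I_j)$. Given that $t\le n$ specified elements of $I_j$ belong to $I_0$, any other element does so with probability $(k-t)/(k_j-t)\ge u:=2^{-j-1}$. Hence the event $S\subset I_0$ has probability at least $u^n$. Conditionally on this event,
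\[
\avg\,\omega_n(I_0)^2\ge\avg\|A[I_0,S]y\|_2^2\ge u\,\omega_n(I_j)^2 .
\]
By Jensen's inequality, $\avg(\omega_n(I_0)^r\mid I_j)\ge u^{n+r/2}\omega_n(I_j)^r$. Since $n+r/2=3r/4$, it follows that $\Omega_j\le2^{3(j+1)/4}\Omega_0$. Substitute this in \eqref{eq:chain}. The series $\sum_j2^{-j/4}(j+1)^2$ converges, which proves the upper bound.
\end{IEEEproof}

\end{document}
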